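\documentclass[10pt,journal,a4paper,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Bin}{\mathrm{Bin}}

\begin{document}

\title{Throughput 0.4659 in Single-Hop Radio Networks without Collision Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many radio receivers cannot tell an empty slot from a collision. The best published throughput for random access on such a channel is $e^{-1}\approx0.368$, whereas splitting algorithms reach $0.4878$ when collisions can be detected. We close more than four fifths of this gap in the single-hop radio network model, where every station hears each successful packet. In the proposed scheme, Peeling ALOHA, a successful packet names the earlier slots in which its sender failed, and the other stations of those slots are then polled. The header has bounded length, and no interference cancellation is used. We prove that the scheme supports every rate below $\lambda^*=1/(1+\mu)=0.4659\ldots$, where $\mu>0$ solves $e^\mu=2+\mu$. It is stable under i.i.d.\ arrivals of unknown distribution, with finite mean delay if their variance is finite. It delivers a batch of unknown size $n$ in $2.147n+O(1)$ expected slots. Its throughput exceeds that of the classical windowed binary tree algorithms, which require collision detection.
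\end{abstract}

\section{Introduction}\label{sec:intro}
\IEEEPARstart{S}{ensors}, tags and other simple devices often share one radio channel, each with a single short packet to send. The set of active devices is not known in advance, so they have to contend for the channel. A slot is useful only if exactly one device transmits in it. When the other slots cannot be classified as silence or interference, the channel is said to be \emph{without collision detection}.

The algorithms that exceed the ALOHA throughput $e^{-1}$ depend on this classification. After a detected collision they split the colliding set, which is known to contain at least two stations \cite{TM78,Cap79,Mas81}. Refinements of this method attain $0.4871$ and $0.4878$ \cite{Gal85,MH85}. Without collision detection there is no such set to start from. Even a constant throughput takes some work \cite{MB84,BKKP20}, and stabilized ALOHA gives every rate below $e^{-1}$ \cite{FHT16}. The value $e^{-1}$ is optimal if all stations use the same transmission probability. For this reason $en$ slots serve as the benchmark for delivering $n$ packets in a radio network \cite{FMM13}. We know of no published protocol that does better. This leaves open whether the throughput of tree algorithms can be obtained without collision detection.

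We show that it can. The starting point is that a collision can be discovered afterwards. Suppose that a station succeeds and reports that it had transmitted in an earlier, failed slot. Then another station transmitted in that slot too, and a poll of its remaining transmitters is likely to succeed. The packet so obtained reports further slots, and the process continues. We call the resulting scheme \emph{Peeling ALOHA}. Its throughput is
\begin{equation}\label{eq:star}
\lambda^*=\frac1{1+\mu}=0.46594\ldots,
\end{equation}
where $\mu=1.14619\ldots$ is the positive root of $e^\mu=2+\mu$. The main step of the analysis is to prove that pending polls do not accumulate. Drift analysis over many slots then gives stability at every rate below $\lambda^*$, together with the corresponding bound for batches.

Stations in our scheme read a header in successful packets, as the radio network model of \cite{FMM13} permits. We make no claim about the narrower model in which they learn only that a success occurred. Nor do we determine the capacity: we prove that it lies between $\lambda^*$ and $3/5$.

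Section~\ref{sec:related} reviews earlier results and Section~\ref{sec:model} fixes the model. Section~\ref{sec:scheme} constructs the scheme and computes the throughput of one frame. Stability is proved in Section~\ref{sec:stability}. Section~\ref{sec:compare} gives a comparison and the upper bound, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\section{Related Work}\label{sec:related}

\subsubsection*{Splitting with collision detection}
Tree algorithms are due to Tsybakov and Mikhailov \cite{TM78} and to Capetanakis \cite{Cap79}. With windowed access and fair coins, the basic and modified binary trees have throughputs of about $0.429$ and $0.462$ \cite{Mas81}. The first-come first-served (FCFS) algorithm \cite{Gal85} and its optimized version \cite{MH85} improve on these. For ternary feedback, Mikhailov and Tsybakov proved the upper bound $0.5874$ \cite{MT81}, and Tsybakov and Likhanov lowered it to $0.5683$ \cite{TL87}.

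\subsubsection*{Access without collision detection}
Success/failure feedback was studied by Mehravari and Berger \cite{MB84} and by Tsybakov and Beloyarov \cite{TB90}. Foss, Hajek and Turlikov \cite{FHT16} stabilized ALOHA under this feedback at all rates below $e^{-1}$. Bender \emph{et al.} \cite{BKKP20} obtained constant throughput against adversarial arrivals without a global clock. For a batch of $n$ packets in a radio network, Fern\'andez Anta and Mosteiro \cite{FM10} obtained a leading term arbitrarily close to $(e+1)n$, given a bound on the network size. Without such a bound, the protocol of \cite{FMM13} uses about $7.4n$ slots.

\subsubsection*{Peeling and coded random access}
Pointers from a decoded packet to its other transmissions come from coded random access \cite{CDH07,Liv11,SP13}, whose receiver runs the peeling decoder of erasure codes \cite{LMSS01}. That receiver stores collided signals and subtracts decoded packets from them. Here a collision leaves nothing to subtract from, so every peeling step costs a new slot and may fail. Following only the sizes of the sets in a peeling process is a standard method \cite{LMSS01,DN05}. In our process new sets are also created whenever peeling stalls, and this feedback has to be controlled. Estimating the size of a batch before dividing it is an idea from \cite{GFL87,CS88}.

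\section{System Model}\label{sec:model}

\subsection{Channel Model}
Time consists of slots $t=0,1,\ldots$. Each station has one packet and is \emph{backlogged} until that packet is delivered. If exactly one station transmits in a slot, then its packet, including the header, is heard by all stations, and the sender leaves permanently. Otherwise the slot is a \emph{failure}. An empty slot and a collision produce the same observation.

All stations follow the channel from slot $0$ and run the same program with private random coins. They need neither addresses nor shared randomness. Every transmission carries the sender's own packet, so there are no test packets.

\subsection{Traffic Model}
Initially $n\ge0$ stations are backlogged. During slot $t$, another $A_t$ stations arrive, and they may transmit from slot $t+1$ on. The $A_t$ are i.i.d., independent of the coins, and have mean $\lambda\ge0$. Neither $n$ nor the law of $A_t$ is known to the stations. The model includes Poisson traffic and arbitrarily bursty batch traffic. The case $\lambda=0$ is the static problem, also called selection.

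\section{Peeling ALOHA}\label{sec:scheme}

We first explain what a failed slot can be used for. We then define a frame that serves a population of approximately known size, compute its throughput, and add an estimator for the backlog.

\subsection{The Information in a Failed Slot}
If $m$ stations transmit independently with a common probability, the success probability is at most $(1-1/m)^{m-1}$, which tends to $e^{-1}$. Splitting algorithms do better by enabling small sets that are known to be nonempty. A failure does not provide such a set: at load one, about $58\%$ of the failures are empty slots.

Failures can, however, be kept on record at no cost. An empty slot will never be mentioned by any packet. A collision will be mentioned as soon as one of its stations is delivered. It is therefore enough to act on a failure when it is first mentioned.

\subsection{Framework of a Frame}
Fix $\epsilon\in(0,1/2)$ and an integer $K\ge2/\epsilon$, the nominal number of participants. Put
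\[
D=\lfloor(1-\epsilon)K\rfloor,\qquad T=\lceil(1+2\epsilon)(1+\mu)K\rceil .
\]
A frame has $T$ slots and a set of participants fixed at its start. Let $d$ be the number of deliveries so far in the frame. Slots are of two kinds, \emph{sampling slots} and \emph{polls}. Each failed sampling slot defines a \emph{group}, whose members are the stations that transmitted in it and are still backlogged. A group may carry a public \emph{flag}, and it is created without one. While $d<D$, the following rules apply.

\begin{enumerate}
\item If some group is flagged, the oldest flagged group is polled. Its members transmit, and its flag is removed.
\item If no group is flagged, the slot is a sampling slot. Every remaining participant transmits independently with probability $p_d=\mu/(K-d)$.
\item The header of a packet lists the earlier sampling slots of the frame in which its sender transmitted. After a delivery, all listed groups are flagged, except the group whose poll produced this delivery, if there is one.
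\end{enumerate}
Once $d=D$, the rest of the frame is silent.

Each station knows which groups it belongs to, and the flags are determined by the successful packets. The rules can thus be followed without collision detection. The header has at most $T$ bits. If the sampling decisions are generated by a shared random hash of station address and slot number, the sender's address can replace the header.

\subsection{Choice of the Load and Throughput of a Frame}
An informal count explains the choice of $\mu$. A sampling slot with $k\ge2$ transmitters leads to $k-1$ polls, one after each of the first $k-1$ departures. Only the last of them succeeds. For every $k\ge0$, then, a sampling slot accounts for $\max\{k,1\}$ slots and $\min\{k,1\}$ deliveries. If $k$ is Poisson with mean $\mu$, the ratio of the expected deliveries to the expected slots is $(1-e^{-\mu})/(\mu+e^{-\mu})$. It is largest when $e^\mu=2+\mu$, and then
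\begin{equation}\label{eq:ratio}
\frac{\mu+e^{-\mu}}{1-e^{-\mu}}=\frac{\mu(2+\mu)+1}{1+\mu}=1+\mu .
\end{equation}

This count assumes that a group with one member is polled before that member leaves in some other way. The assumption would fail if each delivery produced more than one such group on average. The next theorem justifies the count.

\begin{theorem}\label{thm:frame}
Fix $\epsilon\in(0,1/2)$. Let $K\to\infty$, and let the number $n$ of participants satisfy $n/K\to1$. Then the probability that the frame delivers $D$ packets tends to one.
\end{theorem}

For the proof we remove the deadline and let $T_0$ be the number of slots needed for $D$ deliveries. The first lemma allows the future of a group to be drawn at its creation.

\begin{lemma}\label{lem:rank}
The joint law of the slot types, outcomes, group sizes and flags is unchanged if they are generated as follows. In a sampling slot that follows $d$ deliveries, draw a fresh set $R\subseteq\{1,\ldots,n-d\}$, including each element independently with probability $p_d$. If $|R|=1$, the slot is a delivery. Otherwise it creates a group whose size after $d'\ge d$ deliveries is $|R\cap\{1,\ldots,n-d'\}|$, until a poll of that group succeeds. After such a poll its size is zero.
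\end{lemma}
\begin{proof}See Appendix~\ref{app:rank}.\end{proof}

A group is created with no member or with at least two. Call it \emph{ripe} from the moment its size falls to one. Call it \emph{lost} if its last member leaves in a slot other than a poll of this group. Just after the $d$th delivery, let
\begin{itemize}
\item $S(d)$ be the number of sampling slots held;
\item $B(d)$ be the number of deliveries in sampling slots;
\item $G(d)$ be the number of groups that have become ripe;
\item $Q(d)$ be the number of groups of current size one;
\item $L(d)$ be the number of lost groups.
\end{itemize}
A ripe group still has one member, or is lost, or has produced one of the $d-B(d)$ deliveries by polling. Hence
\begin{equation}\label{eq:balance}
Q(d)=G(d)+B(d)-d-L(d).
\end{equation}
A group of size one is always flagged, so
\begin{equation}\label{eq:priority}
Q(d)>0\ \Longrightarrow\ B(d+1)=B(d).
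\end{equation}
Let $k_i$ be the number of transmitters in the $i$th sampling slot. Every poll uses up a flag, and every flag is caused by a member leaving outside the group's own polls. A group with $k_i\ge2$ is therefore polled at most $k_i-1$ times, or at most $k_i$ times if it is lost. This gives
\begin{equation}\label{eq:time}
T_0\le\sum_{i=1}^{S(D)}\max\{k_i,1\}+L(D).
\end{equation}

We now pass to a fluid limit. Write $s=\mu e^{-\mu}$ and $\psi(y)=(1+y)e^{-y}$. A \emph{fluid path} is a tuple $(b,g,q,\ell)$ of Lipschitz functions on $[0,1-\epsilon]$ that vanish at $0$ and satisfy $0\le b'\le1$ and
\begin{align}
g(u)&=\frac1s\int_0^u\!\Big[\psi\Big(\mu\frac{1-u}{1-x}\Big)-\psi(\mu)\Big]b'(x)\,dx,\label{eq:g}\\
q(u)&=g(u)+b(u)-u-\ell(u)\ge0,\label{eq:q}\\
\ell(u)&=\int_0^u\frac{q(x)}{1-x}\,dx,\label{eq:l}\\
b'(u)&=0\quad\text{wherever }q(u)>0.\label{eq:b}
\end{align}
Place the frames for different $K$ on one probability space.

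\begin{lemma}\label{lem:fluid}
Every sequence $K\to\infty$ has a subsequence with the following almost sure property. Each further subsequence contains one along which $K^{-1}(B,G,Q,L)(\lfloor uK\rfloor)$ converges uniformly to a fluid path, and
\[
\limsup\frac{T_0}{K}\le(\mu+e^{-\mu})\frac{b(1-\epsilon)}{s}+\ell(1-\epsilon).
\]
\end{lemma}
\begin{proof}See Appendix~\ref{app:fluid}.\end{proof}

The derivative $g'$ is the number of groups that become ripe per delivery. The key fact is that it stays below one.

\begin{lemma}\label{lem:sub}
Every fluid path satisfies $g'\le9/10$ and $q=\ell=0$ on $[0,1-\epsilon]$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:sub}.\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frame}]
Consider any fluid path. Since $\psi(\mu)=s+e^{-\mu}$, Lemma~\ref{lem:sub} and \eqref{eq:g}--\eqref{eq:q} give
\[
1-\epsilon=\frac1s\int_0^{1-\epsilon}\Big[\psi\Big(\frac{\mu\epsilon}{1-x}\Big)-e^{-\mu}\Big]b'(x)\,dx .
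\]
Using $\psi(y)\ge1-y^2/2$, $b'\le1$ and $\mu e^\mu<4$, we obtain
\begin{align*}
(1-e^{-\mu})\frac{b(1-\epsilon)}s
&\le1-\epsilon+\frac{\mu^2\epsilon^2}{2s}\int_0^{1-\epsilon}\!\frac{dx}{(1-x)^2}\\
&\le1-\epsilon+\frac{\mu e^\mu}{2}\,\epsilon\le1+\epsilon .
\end{align*}
By Lemma~\ref{lem:fluid} and \eqref{eq:ratio}, every sequence of values of $K$ has a subsequence along which
\[
\limsup T_0/K\le(1+\epsilon)(1+\mu)
\]
almost surely. It follows that $\Pr(T_0\le T)\to1$.
\end{proof}

Let $\varphi(m)\le D$ be the expected number of deliveries in a frame with $m$ participants. Let $M$ be Poisson with mean $K$, and put
\begin{equation}\label{eq:r}
r=\E[\varphi(M)]/T .
\end{equation}
Theorem~\ref{thm:frame} holds for every sequence with $n/K\to1$, so it holds uniformly over $|n-K|\le K^{2/3}$. Thus $r\to\lambda^*(1-\epsilon)/(1+2\epsilon)$ as $K\to\infty$. Given a target rate $\lambda_0\in(0,\lambda^*)$, we fix $\epsilon$ and $K$ so that $r>\lambda_0$. From now on, $K$ and $T$ are constants.

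\subsection{Backlog Estimation}
The full scheme is a sequence of \emph{rounds}. A round consists of an estimation phase followed by frames.

The estimation phase runs \emph{sweeps} $i=2,3,\ldots$. The participants of a sweep are the stations backlogged at its start. Sweep $i$ consists of \emph{stages} $j=2,\ldots,i$. Stage $j$ has $j$ slots, in each of which every remaining participant transmits with probability $2/j^7$. Packets that succeed here are delivered as usual. Let $\theta=2e^{-2}$. The phase stops at the end of the first stage with at least $\theta j$ successes, and it returns $\hat N=j^7$.

Next, $J=\lceil\hat N/K\rceil$ frames are run one after another. Each station that is backlogged at the end of the estimation phase participates in one of them, chosen independently and uniformly. Undelivered stations and later arrivals wait for the next round, which begins after the last frame.

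\section{Stability Analysis of Peeling ALOHA}\label{sec:stability}

A sampling slot pays off only many slots later, so the drift over one slot does not show the throughput of the scheme. We use the drift over a whole round. The backlogs at the starts of successive rounds form a Markov chain, and the main result follows from its behavior at large states.

\begin{theorem}\label{thm:main}
For every $\lambda_0\in(0,\lambda^*)$, Peeling ALOHA has parameters, depending only on $\lambda_0$, for which the following hold under all i.i.d.\ arrivals of mean $\lambda\in[0,\lambda_0)$.

a) Starting with $n$ backlogged stations, the expected time until the system is empty is at most
\[
\frac{n}{\lambda_0-\lambda}+C,
\]
where $C$ does not depend on $n$.

b) If $\lambda>0$, the system regenerates in the empty state, with cycles of finite mean length. In particular, every packet is delivered almost surely and the throughput equals $\lambda$.

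c) If $\lambda>0$ and $\E[A_0^2]<\infty$, the long-run mean packet delay is finite.
\end{theorem}

Taking $\lambda=0$ and $\lambda_0=1/2.147$ gives the bound $2.147n+O(1)$ for a batch of unknown size.

\begin{proof}
There are three steps. Step 1 bounds the cost and the error of the estimate. Step 2 computes the drift over a round. Step 3 applies a linear and a quadratic Lyapunov function.

Let $\alpha\in\{1,2\}$ be such that $\E[A_0^\alpha]<\infty$. When $\lambda=0$, we assume $n\ge1$ and regard a round as finished, with $\hat N=0$, if a sweep ends without stopping and leaves the system empty. This convention affects only slots after the last delivery.

\subsection*{Step 1 - Accuracy of the Estimate}
Consider a round that starts with $n$ backlogged stations. Let $H$ be the length of its estimation phase, and let $U$ be the number of arrivals during that phase.

\begin{lemma}\label{lem:est}
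The variables $H$, $U$ and $\hat N$ have finite moments of order $\alpha$. As $n\to\infty$, we have $H/n\to0$, $U/n\to0$ and $\hat N/n\to1$ in $L^\alpha$.
\end{lemma}
\noindent\emph{Proof.} See Appendix~\ref{app:est}.

\subsection*{Step 2 - Drift over a Round}
Let $\tau=H+JT$ be the length of the round, $\Delta$ its number of deliveries, and $X'$ the backlog at its end. By Lemma~\ref{lem:est},
\begin{equation}\label{eq:tau}
\tau/n\to T/K\quad\text{in }L^\alpha .
\end{equation}

Condition on the estimation phase, and let $m$ be the backlog at its end. We have $|m-n|\le H+U$, so $m/n\to1$ and $m/J\to K$ in probability. The number of deliveries in the frames has conditional mean $J\,\E[\varphi(\Bin(m,1/J))]$. Changing the frame choice and the coins of one station changes this number by at most $2T$. Its conditional variance is therefore at most $2T^2m$, by the Efron--Stein inequality. Since $\varphi$ is bounded, Poisson approximation and \eqref{eq:r} give $\Delta/n\to rT/K$ in probability. As $\Delta\le\tau$, the convergence also holds in $L^\alpha$.

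The length $\tau$ is a stopping time. By Wald's identities, the number of arrivals in the round is $\lambda\tau+Z$, where $\E[Z]=0$ and, if $\alpha=2$,
\[
\E[Z^2]=\mathrm{Var}(A_0)\,\E[\tau]=O(1+n).
\]
Now $X'=n+\lambda\tau+Z-\Delta$. Hence $\E[(X')^\alpha]$ is finite for every $n$, and
\begin{equation}\label{eq:drift}
\frac{\E[(X')^\alpha]}{n^\alpha}\to\kappa^\alpha,\qquad
\kappa=1-(r-\lambda)\frac TK\in[0,1).
\end{equation}

\subsection*{Step 3 - Lyapunov Functions}
Take $\alpha=1$. Since $r>\lambda_0$, \eqref{eq:tau} and \eqref{eq:drift} provide constants $n_0$ and $C_1$ such that
\begin{equation}\label{eq:lyap}
\E[X'+(\lambda_0-\lambda)\tau]\le n+C_1\mathbf 1\{n\le n_0\}.
\end{equation}
We have $\Pr(A_0=0)>0$ because $\lambda<1$. From any positive backlog, a round therefore has positive probability of ending without an arrival, and such a round delivers at least one packet. So there is $\gamma>0$ such that, from each state in $\{1,\ldots,n_0\}$, the chain reaches $0$ within $n_0$ rounds with probability at least $\gamma$. The expected number of visits to this set before reaching $0$ is at most $n_0/\gamma$.

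Let $\sigma$ be the total length of the rounds before the chain reaches $0$. Summing \eqref{eq:lyap} over the first $k$ of these rounds and letting $k\to\infty$ gives
\[
(\lambda_0-\lambda)\,\E[\sigma]\le n+C_1n_0/\gamma .
\]
This proves a).

If $\lambda>0$, the starts of rounds with zero backlog are regeneration times. A round started from $0$ has finite $\E[\tau]$ and $\E[X']$. The last bound then shows that a cycle has finite mean length. Every packet is delivered in the cycle in which it arrives, which proves b).

Finally, take $\alpha=2$. The sum of the backlogs over the slots of a round is at most $\tau(n+\lambda\tau+Z)$, whose expectation is $O(1+n^2)$. By \eqref{eq:drift}, there is $c>0$ such that $\E[(X')^2]\le n^2-c(1+n^2)$ outside a finite set of states. Summing as before, we find that the sum of the backlogs over a cycle has finite expectation. This sum is the total delay of the packets of the cycle. The renewal-reward theorem gives c).
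\end{proof}

\section{Performance Comparison}\label{sec:compare}

\subsection{Achievable Throughput}
Table~\ref{tab:compare} lists the maximum stable throughputs. Peeling ALOHA improves on $e^{-1}$ by more than $26\%$ and reaches more than $95\%$ of the optimized FCFS value. The other entries do not use packet headers. The comparison concerns throughput only: our proof gives no numerical value of $K$, and the estimator was chosen for ease of analysis rather than for small delay.

\begin{table}[!h]
\caption{Maximum stable throughput}\label{tab:compare}
\centering
\begin{tabular}{lcc}
\hline
Scheme & Collision detection & Throughput\\
\hline
Stabilized ALOHA \cite{FHT16} & no & 0.368\\
Windowed binary tree \cite{Mas81} & yes & 0.429\\
Windowed modified tree \cite{Mas81} & yes & 0.462\\
\textbf{Peeling ALOHA} & \textbf{no} & \textbf{0.4659}\\
FCFS \cite{Gal85} & yes & 0.4871\\
Optimized FCFS \cite{MH85} & yes & 0.4878\\
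\hline
\end{tabular}
\end{table}

\subsection{A Limit on the Value of Headers}
Headers allow stations with many packets to reserve slots and approach throughput one. This is impossible in our model. The following bound is in the spirit of Mikhailov and Tsybakov \cite{MT81}. We include a proof because packet contents are visible here.

\begin{theorem}\label{thm:upper}
Let the arrivals be Poisson and let the system start empty. Under any protocol, the expected number of deliveries in the first $t$ slots is at most $3t/5$. This holds even with collision detection, shared randomness and headers of unlimited length.
\end{theorem}
\begin{proof}See Appendix~\ref{app:upper}.\end{proof}

\section{Conclusions}\label{sec:concl}
A radio network without collision detection can discover its collisions from the packets that later get through. Polling the slots found in this way supports every arrival rate below $0.4659$, with bounded headers and without knowledge of the traffic. It also delivers $n$ simultaneous packets in $2.147n+O(1)$ expected slots. The exact capacity remains open, as do the trade-off between header length and throughput and the question whether collision detection strictly increases the capacity of this model.

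\appendices

\section{Proof of Lemma \ref{lem:rank}}\label{app:rank}
In the actual frame, condition on the past slot types, outcomes, flags and group sizes, and on the identities of the delivered stations. We claim that the groups are then independent, and that each is a uniform subset of the $m$ remaining participants with its given size.

We use induction on the slots. The type of the next slot and the choice of the polled group depend only on the flags. The transmitters of a sampling slot are independent of the existing groups and are uniform given their number. The outcome of a poll depends only on the size of the polled group. Thus a failure preserves the claim. In a delivery, the departing station is uniform and independent of all groups other than the polled one. Each of those groups, of size $k$ say, contains it with probability $k/m$, independently of the others. Given the station and these indicators, the remaining members are again independent uniform subsets. This proves the claim.

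In the construction of the lemma, condition on the same history of types, outcomes, flags and sizes. By the same induction, the sets $R\cap\{1,\ldots,m\}$ of the nonempty groups are independent and uniform with their given sizes. At a delivery, a group other than the polled one shrinks exactly when $m\in R$. These events are independent and have probabilities $k/m$. A sampling slot has a $\Bin(m,p_d)$ number of transmitters in both constructions, and the flags are determined by the changes of size. The two processes therefore have the same transition probabilities.

\section{Proof of Lemma \ref{lem:fluid}}\label{app:fluid}
We use the construction of Lemma~\ref{lem:rank}. Let $R_i$ be the set drawn in the $i$th sampling slot, and let $d_i$ be the number of deliveries before that slot. Whether this slot takes place, and the value of $d_i$, are determined by $R_1,\ldots,R_{i-1}$. For large $K$ we have $n-D\ge\epsilon K/2$. Uniformly in $d<D$, we also have $p_d\to0$ and $(n-d)p_d\to\mu$.

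The conditional success probability of a sampling slot thus tends uniformly to $s>1/3$, and so $\Pr(S(D)>3K)\to0$. The conditional mean of $\max\{k_i,1\}$ tends uniformly to $\mu+e^{-\mu}$, and its conditional variance is bounded. Write $o_P(K)$ for a term that tends to zero in probability after division by $K$. Doob's $L^2$ inequality, applied to the first $3K$ sampling slots, gives
\begin{gather}
\max_{d\le D}|B(d)-sS(d)|=o_P(K),\label{eq:e1}\\
\sum_{i\le S(D)}\max\{k_i,1\}=(\mu+e^{-\mu})S(D)+o_P(K).\label{eq:e2}
\end{gather}

Fix $u\in[0,1-\epsilon]$ and put $d=\lfloor uK\rfloor$. A sampling slot with $d_i<d$ contributes to $G(d)$ exactly when $|R_i|\ge2$ and $|R_i\cap\{1,\ldots,n-d\}|\le1$. The conditional probability of this event is
\[
\Pr[\Bin(n-d,p_{d_i})\le1]-\Pr[\Bin(n-d_i,p_{d_i})\le1].
\]
Poisson approximation and the same martingale bound yield
\begin{equation}\label{eq:e3}
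G(d)=\sum_{i\le S(d)}\Big[\psi\Big(\frac{\mu(1-u)}{1-d_i/K}\Big)-\psi(\mu)\Big]+o_P(K).
\end{equation}

For $L$, use the filtration of the sizes and flags. At delivery $j+1$, there are $(Q(j)-1)^+$ groups of size one that are not being polled. Each is lost with probability $1/(n-j)$, independently. As long as $S(j)\le3K$, the conditional variance of this increment is at most $6/\epsilon$. Hence
\begin{equation}\label{eq:e4}
\max_{d\le D}\Big|L(d)-\sum_{j<d}\frac{(Q(j)-1)^+}{n-j}\Big|=o_P(K).
\end{equation}

Choose a subsequence along which, almost surely, $S(D)\le3K$ eventually and the errors in \eqref{eq:e1}--\eqref{eq:e4} are $o(K)$. In \eqref{eq:e3} we require this for a countable dense set of $u$ containing both endpoints. Fix an outcome with these properties, and take any further subsequence.

The increments of $B$ lie in $[0,1]$, and the summands in \eqref{eq:e4} lie in $[0,6/\epsilon]$. By the Arzel\`a--Ascoli theorem, we can pass to a subsequence along which the scaled $B$ and $L$ converge uniformly to Lipschitz functions $b$ and $\ell$, with $0\le b'\le1$. By \eqref{eq:e1}, the scaled $S$ converges to $b/s$. Thus the measure with mass $1/K$ at each point $d_i/K$ converges weakly to $s^{-1}b'(x)\,dx$.

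Now \eqref{eq:e3} shows that the scaled $G$ converges on the dense set to the Lipschitz function \eqref{eq:g}. The convergence is uniform because $G$ is monotone. Then \eqref{eq:balance} gives the convergence of the scaled $Q$ and \eqref{eq:q}, and \eqref{eq:e4} gives \eqref{eq:l}. On a compact interval where $q>0$, we have $Q>0$ for large $K$, so \eqref{eq:priority} gives \eqref{eq:b}. The bound on $T_0$ follows from \eqref{eq:time} and \eqref{eq:e2}.

\section{Proof of Lemma \ref{lem:sub}}\label{app:sub}
Substitute $u=1-e^{-z}$ and put $\beta(z)=b'(1-e^{-z})$. For $j=1,2,3$, define
\[
\rho_j(z)=e^\mu\int_0^z y^je^{-y}\beta(v)\,dv,\qquad y=\mu e^{-(z-v)} .
\]
These functions are Lipschitz and vanish at $0$. Since $\psi'(y)=-ye^{-y}$ and $\mu/s=e^\mu$, differentiating \eqref{eq:g} gives $g'(u)=\rho_1(z)$. In particular, $g'$ is continuous. From $\partial y/\partial z=-y$ and $y\le\mu$ we get, for $j=1,2$ and almost every $z$,
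\begin{equation}\label{eq:ode}
\rho_j'=\mu^j\beta-j\rho_j+\rho_{j+1},\qquad \rho_{j+1}\le\mu\rho_j .
\end{equation}

Let $u_0$ be the first point at which $g'=1$, or $1-\epsilon$ if there is no such point. On $[0,u_0]$, equations \eqref{eq:q}--\eqref{eq:b} give $q'=g'-1-\ell'\le0$ wherever $q>0$. As $q(0)=0$, it follows that $q=0$ on $[0,u_0]$. Then $\ell=0$ there too, and \eqref{eq:q} gives $\beta=1-\rho_1$ almost everywhere on the corresponding interval of $z$.

On this interval put $w=\mu\rho_1-\rho_2\ge0$. By \eqref{eq:ode},
\begin{align}
\rho_1'&=\mu-\rho_1-w,\label{eq:rho}\\
w'&=-\mu\rho_1+2\rho_2+(\mu\rho_2-\rho_3)\ge\mu\rho_1-2w.\notag
\end{align}
The function $V=\rho_1-w/2$ therefore satisfies
\[
V'\le\mu-(1+\mu/2)\rho_1\le\mu-(1+\mu/2)V .
\]
Since $V(0)=0$ and $\mu<6/5$, we obtain $V\le2\mu/(2+\mu)\le3/4$. In other words, $w\ge2\rho_1-3/2$. Inserting this in \eqref{eq:rho} gives
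\[
\rho_1'\le\mu+\tfrac32-3\rho_1\le3\big(\tfrac9{10}-\rho_1\big).
\]
Hence $g'\le9/10$ on $[0,u_0]$. In particular $g'(u_0)\ne1$, so $u_0=1-\epsilon$, which proves the lemma.

\section{Proof of Lemma \ref{lem:est}}\label{app:est}
Below, $C$ denotes constants that do not depend on $n$ or $i$.

\subsubsection*{a) One sweep}
Fix $\delta\in(0,1)$, and consider a sweep with $m$ participants. Let $j^*$ be the least $j$ with $j^7\ge(1+\delta)m$. Call the sweep \emph{bad} if it stops at a stage with $j^7\le(1-\delta)m$, or if it completes stage $j^*$ without stopping. We show that, for large $m$ and whatever the index of the sweep,
\begin{equation}\label{eq:bad}
\Pr(\text{bad})\le\exp(-m^{1/15}).
\end{equation}

Up to the end of stage $j^*$, the number of remaining participants is $m'=m-O(m^{2/7})$. A slot of stage $j$ succeeds with conditional probability
\[
f=m'p(1-p)^{m'-1}\le\frac{m'}{m'-1}\,ye^{-y},
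\]
where $p=2/j^7$ and $y=(m'-1)p$. The function $ye^{-y}$ decreases on $[1,\infty)$ and equals $\theta$ at $y=2$. So there is $\eta>0$, depending only on $\delta$, such that the following hold for large $m$.
\begin{itemize}
\item If $j^7\le\sqrt m$, then $f\le me^{-\sqrt m}$.
\item If $\sqrt m<j^7\le(1-\delta)m$, then $y\ge2+\delta$ and $f\le\theta-\eta$.
\item If $j=j^*$, then $f\ge\theta+\eta$, because $m'p\to2/(1+\delta)\in(1,2)$.
\end{itemize}
In the last two cases, Hoeffding's inequality bounds the probability of a wrong decision by $e^{-2\eta^2j}$, and $j>m^{1/14}$. A union bound gives \eqref{eq:bad}.

Consequently, there is $c>0$ such that sweep $i$ stops with probability at least $c$ whenever $1\le m\le i^7/2$. For large $m$, use \eqref{eq:bad} with $\delta=1/2$, for which $j^*\le i$. For the finitely many other $m$, a success in the first slot suffices, since $2\theta<1$.

\subsubsection*{b) Length of the phase}
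Let $I$ be the index of the last sweep. The sweeps up to $i$ take at most $i^3$ slots, so $H\le I^3$. Let $Y_i$ be $n$ plus the number of arrivals in the first $i^3$ slots from the start of the round. Then $\E[Y_i^\alpha]\le C(n+i^3)^\alpha$.

If $\lambda>0$, an arrival in the last slot of sweep $h-1$ makes sweep $h$ nonempty. If $\lambda=0$, every sweep is nonempty by our convention. Thus there is $c'>0$ with the following property for $h\ge3$. Given that sweep $h$ is reached, and given everything before the arrivals of the preceding slot, with probability at least $c'$ this sweep either stops or has more than $h^7/2$ participants. Applying this to $i/2<h\le i$ gives, for $i\ge4$,
\begin{align*}
\Pr(I>i)&\le(1-c')^{i/2}+\Pr\big[Y_i>(i/2)^7/2\big]\\
&\le(1-c')^{i/2}+C\big((n+i^3)/i^7\big)^\alpha .
\end{align*}
We sum against $i^{3\alpha-1}$, using the trivial bound $1$ for $i\le n^{1/7}$. The result is
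\[
\E[H^\alpha]\le\E[I^{3\alpha}]\le C(1+n^{3\alpha/7}).
\]
Wald's identities give the same bound for $\E[U^\alpha]$. This proves the claims about $H$ and $U$.

\subsubsection*{c) The estimate}
With probability tending to one, $H+U\le\sqrt n$. On this event there are at most $\sqrt n$ sweeps, and each has $m$ participants with $|m-n|\le\sqrt n$. By \eqref{eq:bad}, the probability that one of the first $\sqrt n$ sweeps has such an $m$ and is bad tends to zero. If the last sweep is not bad, then
\[
(1-\delta)m<\hat N\le(j^*)^7=(1+\delta+o(1))m .
\]
As $\delta$ is arbitrary, $\hat N/n\to1$ in probability.

It remains to control large overestimates. In a sweep with $m$ participants, each slot of a stage with $j^7>512m$ succeeds with conditional probability at most $1/256$. Since $\theta>1/4$, this stage stops with probability at most $2^j\,256^{-j/4}=2^{-j}$. Every sweep has $m\le n+U$. Summing over the sweeps that are reached gives
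\begin{align*}
\E\big[\hat N^\alpha;\ \hat N>512(n+U)\big]&\le\E[I]\sum_{j\ge2}j^{7\alpha}2^{-j}\\
&\le C(1+n^{1/7}).
\end{align*}
Hence $\E[\hat N^\alpha]<\infty$, and $(\hat N/n-512)^+\to0$ in $L^\alpha$. Together with convergence in probability, this gives $\hat N/n\to1$ in $L^\alpha$.

\section{Proof of Theorem \ref{thm:upper}}\label{app:upper}
Condition on the shared randomness. Label each station that arrives before time $t$ by its arrival slot and a uniform seed in $[0,1]$ that generates its private data and coins. The labels form a Poisson process with a finite nonatomic intensity $\nu$. Reveal to everyone the ternary outcome of each slot and the label of each successful station. Given this history, the stations that transmit next are the undelivered ones whose labels lie in some measurable set $F$.

Let $\Omega$ be the set of labels outside the sets $F$ of all earlier idle and successful slots. Given the history, the undelivered labels form a Poisson process on $\Omega$, conditioned on an event $\mathcal E$. This event says that the set of each earlier collision contains at least two labels, counting those delivered after that collision. It is preserved when points are added.

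Call an undelivered station \emph{critical} if its removal would violate $\mathcal E$. Equivalently, it has taken part in a collision of exactly two stations. Let $\Phi$ be the number of deliveries so far plus half the number of critical stations.

Put $y=\nu(F\cap\Omega)$, and let $\pi_k$ be the conditional probability that $k$ stations transmit. Since $\mathcal E$ is increasing, the Mecke formula \cite[Thm.~4.1]{LP17} gives
\begin{equation}\label{eq:mecke}
\E[W;\ k+1\text{ stations transmit}]=y\pi_k ,
\end{equation}
where $W$ is the number of noncritical transmitters. Thus $\pi_1=y\pi_0+a$, where $a$ is the probability that a critical station succeeds. Also $\pi_{k+1}\ge y\pi_k/(k+1)$. Summing over $k$ yields
\begin{equation}\label{eq:mass}
1\ge\pi_0e^y+a\,(e^y-1)/y ,
\end{equation}
where the last factor is read as $1$ if $y=0$.

A noncritical success raises $\Phi$ by $1$, and a critical success raises it by $1/2$. A collision of two stations raises it by $W/2$. Other outcomes leave it unchanged. By \eqref{eq:mecke}, its expected increment is
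\[
y\pi_0+\frac a2+\frac{y\pi_1}2=\pi_0\Big(y+\frac{y^2}2\Big)+a\,\frac{1+y}2 .
\]
The maximum of $(y+y^2/2)e^{-y}$ is $(1+\sqrt2)e^{-\sqrt2}<3/5$. Moreover,
\[
\frac35\cdot\frac{e^y-1}y\ge\frac35\Big(1+\frac y2+\frac{y^2}6\Big)=\frac{1+y}2+\frac{(1-y)^2}{10}.
\]
By \eqref{eq:mass}, the expected increment is at most $3/5$. Since $\Phi$ starts at zero and is at least the number of deliveries, the theorem follows.

\end{document}
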